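\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\providecommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uV}{\underline{\mathcal{V}}}
\newcommand{\cF}{\mathcal{F}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{On the first viscous correction to the motion of a rigid body with Navier conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
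\maketitle

\begin{abstract}
We study a rigid body moving in $\R^3$ through an incompressible fluid of small viscosity $\nu$, with Navier conditions of friction coefficient $\alpha$.
Planas and Sueur proved that Leray solutions converge to the smooth inviscid solution when $\alpha\nu\to0$, that the solid velocities then converge in $H^1(0,T)$, and they obtained the rate $(1+\alpha)\nu^{3/4}$ in the energy space.
Under the same assumptions on the data, we first show that the error on the solid velocities is $O((1+\alpha)\nu)$ in $H^1(0,T)$, uniformly over all $\alpha\geq0$.
Second, we identify the leading term of this error when $\alpha^2\nu\to0$.
Third, we show that the acceleration of the body is bounded, and that it converges in $L^\infty(0,T)$ in the same regime.
Finally we prove a lower bound, which matches our upper bound as long as $(1+\alpha)^2\nu t$ remains bounded.
For a ball these results justify Levich's drag law, with a correction due to friction, for every Leray solution.
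\end{abstract}

\section{Introduction}

When a rigid body moves in a slightly viscous fluid, one expects it to follow closely the motion that it would have in a perfect fluid. This paper is concerned with the size of the discrepancy and with its leading term. We assume that the fluid slips on the body according to Navier's law, with a friction coefficient $\alpha\geq0$ which may depend on the viscosity $\nu$.

\medskip

For a fixed wall, convergence to a smooth Euler flow holds in the energy space when $\alpha\nu\to0$, see \cite{IP,WWX,Paddick}. For fixed $\alpha$, Iftimie and Sueur \cite{IS} obtained a boundary layer expansion with a remainder $O(\nu)$, which shows that the rate in the energy space is $\nu^{3/4}$. For large $\alpha$ the energy method gives the rate $\sqrt{\alpha\nu}$, although the boundary layer may be unstable \cite{Paddick}. When $\alpha\nu$ does not tend to $0$ the question of convergence is open, as it is for the no-slip condition. There are criteria in the spirit of Kato \cite{Kato,MP}, and positive results for analytic data \cite{Nguyen}.

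For a moving body, Kato's criterion was extended by Sueur \cite{Sueur}, and the Navier conditions were treated by Planas and Sueur \cite{PS}. Their main result \cite[Theorem 5]{PS} has three parts. Leray solutions converge in the energy space if $\alpha\nu\to0$. The translation and rotation velocities of the body then converge in $H^1(0,T)$, with no rate given. For equal initial data, the error in the energy space, and hence the error on these velocities in $L^\infty(0,T)$, is $O((1+\alpha)\nu^{3/4})$. A compressible counterpart of the first part was recently obtained in \cite{BNR}.

The closest result at the next order that we know of is due to Kolumb\'an \cite{Kolumban}. While proving a controllability theorem, he expands the velocity of a body to first order in the viscosity. His result concerns particular controlled flows in two dimensions, with a fixed friction coefficient, and it rests on the construction of boundary layer profiles.

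\medskip

We work in the setting of \cite{PS}, with no further assumption on the data. We prove that the error on the solid velocities is $O((1+\alpha)\nu)$ in $H^1(0,T)$ for all $\alpha\geq0$, and we prove lower bounds for it. When $\alpha^2\nu\to0$ we show that its leading term is given by the linearized inviscid system, and that the accelerations converge in $L^\infty(0,T)$. For a ball of radius $R$ with velocity $\ell$ we find the drag $12\pi\nu R(1+\alpha R)|\ell|$. The case $\alpha=0$ is the formula which Levich \cite{Levich} derived for a bubble from the dissipation of the potential flow.

We construct no boundary layer expansion. The gradient of the layer is of order $\alpha$, so that the usual stability estimates for such an expansion are not uniform in $\alpha$. We observe instead that, because of the added mass effect, the velocity of the body is a smooth linear functional of the whole flow. Such a functional can be evaluated through the adjoint of the linearized Euler system, up to an error which is \emph{quadratic} in the energy error. This way of doubling a rate is borrowed from the Aubin--Nitsche argument in numerical analysis, see \cite{Ciarlet}.

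\medskip

We proceed in the following order.
\begin{itemize}
\item Section \ref{system} presents the equations.
\item Section \ref{weak} recalls the theory of weak solutions and states a new regularity property of the body's motion.
\item Section \ref{inviscid} deals with the inviscid system, its linearization and the corrector.
\item Section \ref{IL} contains the main theorem, and says what it leaves open.
\item Section \ref{proof} is devoted to the proofs.
\end{itemize}

\section{The system ``viscous incompressible fluid + rigid body''}
\label{system}

The body initially occupies a compact, connected and simply connected set $\cS_0\subset\R^3$ with smooth boundary $\Sigma$. Its center of mass is at the origin, its mass is $m>0$, and its inertia matrix $\mathcal J_0$ is symmetric positive definite. A fluid of density $1$ fills the exterior domain $\cF:=\R^3\setminus\cS_0$, and $n$ is the unit normal on $\Sigma$ pointing out of $\cF$.

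In the frame attached to the body the equations are, see \cite[Section 3.1]{PS},
\begin{gather}
\label{NS1}
\partial_tu+(u-u_\cS)\cdot\nabla u+r\wedge u+\nabla p=\nu\Delta u,\qquad \div u=0\quad\text{in }\cF,\\
\label{NS2}
(u-u_\cS)\cdot n=0,\qquad (D(u)n)\wedge n=-\alpha(u-u_\cS)\wedge n\quad\text{on }\Sigma,\\
\label{NS3}
m\ell'=-\int_\Sigma\sigma n+m\ell\wedge r,\qquad
\mathcal J_0r'=-\int_\Sigma x\wedge\sigma n+(\mathcal J_0r)\wedge r .
\end{gather}
Here $u_\cS:=\ell+r\wedge x$, $D(u)$ is the symmetric part of $\nabla u$, and $\sigma:=-p\Id+2\nu D(u)$. We gather the solid velocities in the vector
\[
q:=(\ell,r)\in\R^6 .
\]
Throughout the paper $0<\nu\leq1$ and $\alpha\geq0$.

\section{Weak solutions ``\`a la Leray''}
\label{weak}

\subsection{The weak formulation}

Let $\cH$ be the space of divergence free fields $f\in L^2(\R^3)$ which coincide in $\cS_0$ with a rigid field $f_\cS=\ell_f+r_f\wedge x$. We set $q_f:=(\ell_f,r_f)$ and
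\[
(f,g)_\cH:=\int_{\cF}f\cdot g+m\,\ell_f\cdot\ell_g+\mathcal J_0r_f\cdot r_g .
\]
Unless otherwise stated, derivatives and traces of $f\in\cH$ are those of its restriction to $\cF$. We write $\|\cdot\|$ and $\|\cdot\|_\Sigma$ for the norms of $L^2(\cF)$ and $L^2(\Sigma)$, and $\jx:=(1+|x|^2)^{1/2}$. The dense subspaces $\uV$ and $\cV$ of $\cH$ are defined by the norms
\[
\|f\|_{\uV}:=\|f\|_\cH+\|\nabla f\|,\qquad \|f\|_{\cV}:=\|f\|_\cH+\|\jx\nabla f\| .
\]
Korn's inequality and the trace inequality give, for $f\in\uV$,
\begin{equation}
\label{korn}
\|f\|_{\uV}\leq C(\|f\|_\cH+\|D(f)\|),\qquad
\|f\|_\Sigma^2+\|f_\cS\|_\Sigma^2\leq C\|f\|_\cH\|f\|_{\uV}.
\end{equation}
Following \cite{PS} we use the forms\footnote{The first term of $b$ has the opposite sign in \cite{PS}. The sign used here is the one which results from \eqref{NS3}. It plays no role in the results that we quote.}
\begin{align*}
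a(f,\phi)&:=-\alpha\int_\Sigma(f-f_\cS)\cdot(\phi-\phi_\cS)-\int_{\cF}D(f):D(\phi),\\
b(f,g,\phi)&:=-m\det(r_f,\ell_g,\ell_\phi)+\det(\mathcal J_0r_f,r_g,r_\phi)\\
&\qquad+\int_{\cF}\Big([(f-f_\cS)\cdot\nabla\phi]\cdot g-\det(r_f,g,\phi)\Big).
\end{align*}
H\"older's inequality and an integration by parts show that
\begin{gather}
\label{bbound}
|b(f,g,\phi)|\leq C\|f\|_\cH\|g\|_\cH\big(\|\phi\|_\cV+\|\nabla\phi\|_{L^\infty(\cF)}\big),\\
\label{skew}
b(f,g,\phi)=-b(f,\phi,g)\qquad\text{for } f\in\uV \text{ and } g,\phi\in\cV .
\end{gather}

\begin{Definition}
A Leray solution with initial data $u_0\in\cH$ is a function $u\in C_w([0,T];\cH)\cap L^2(0,T;\uV)$ such that, for all $t\in[0,T]$ and all $\phi\in H^1(0,T;\cH)\cap L^4(0,T;\cV)$,
\begin{gather}
\label{weakNS}
(u,\phi)_\cH(t)-(u_0,\phi(0))_\cH=\int_0^t\big[(u,\partial_s\phi)_\cH+2\nu a(u,\phi)+b(u,u,\phi)\big]ds,\\
\label{energy}
\|u(t)\|_\cH^2-4\nu\int_0^ta(u,u)\,ds\leq\|u_0\|_\cH^2 .
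\end{gather}
\end{Definition}

Such solutions exist for all $u_0\in\cH$ and $T>0$ by \cite[Theorem 1]{PS}. The above class of test functions is allowed by \cite[Section 3.2]{PS}. The energy inequality, stated there for almost every $t$, extends to every $t$ by weak continuity.

\subsection{Added mass and a regularity property}

For $1\leq i\leq6$, let $v_i\in\cH$ be the field such that $q_{v_i}$ is the $i$-th vector of the canonical basis and $v_i=\nabla\Phi_i$ in $\cF$, with $\Phi_i$ harmonic and vanishing at infinity. The $\Phi_i$ are the Kirchhoff potentials. The $v_i$ are smooth in $\overline{\cF}$ and belong to $\cV$. We call \emph{potential} the elements of their linear span.

The subspace $\cH_0:=\{f\in\cH : q_f=0\}$ is the usual space $L^2_\sigma(\cF)$, so it is orthogonal to all square integrable gradients. Hence $\cH$ is the orthogonal sum of $\cH_0$ and of the space of potential fields, and
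\begin{equation}
\label{added}
\big((f,v_i)_\cH\big)_{i}=\cM q_f\quad\text{for } f\in\cH,\qquad\text{where }\cM:=\big((v_i,v_j)_\cH\big)_{i,j}.
\end{equation}
The positive definite matrix $\cM$ is the virtual inertia tensor. We denote by $\PP$ the Leray projector of $L^2(\cF)$ onto $\cH_0$. It preserves the curl, and on $\cH$ the operator $\Id-\PP$ is the orthogonal projector onto potential fields.

As observed in \cite[Proposition 2]{PS}, the choice $\phi=v_i$ in \eqref{weakNS} gives
\begin{equation}
\label{newton}
\cM q'=\big(2\nu a(u,v_i)+b(u,u,v_i)\big)_i ,
\end{equation}
and therefore $q\in H^1(0,T)$. In fact, possible singularities of the fluid velocity cannot make the acceleration unbounded.

\begin{Proposition}
\label{bounded}
For every Leray solution, $t^{1/4}q'(t)$ belongs to $L^\infty(0,T)$.
\end{Proposition}

This is proved in Section \ref{third}, together with the third part of the main theorem.

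\section{Smooth solutions of the inviscid system}
\label{inviscid}

\subsection{Local-in-time solutions}

The inviscid system is obtained by setting $\nu=0$ in \eqref{NS1}--\eqref{NS3} and dropping the second condition in \eqref{NS2}. Its unknowns carry an index $E$. We use the following result of \cite{Sueur}, recalled in \cite[Section 4.3]{PS}.

\begin{Theorem}
\label{euler}
Let $\lambda\in(0,1)$ and let $u_0^E\in\cH$ be of class $H^1\cap C^{1,\lambda}$ in $\cF$, with compactly supported curl. For some $T>0$ the inviscid system has a solution $u^E\in C^1([0,T];\cH)$ with this initial value, such that $\nabla u^E(t)$ is bounded in $C^{0,\lambda}(\overline{\cF})$. The norm $\|u^E(t)\|_\cH$ is constant, and
\begin{equation}
\label{weakE}
(\partial_tu^E,\phi)_\cH=b(u^E,u^E,\phi)\qquad\text{for all }\phi\in\cV .
\end{equation}
\end{Theorem}

We fix such a solution, on any compact interval $[0,T]$ on which it has these properties. From now on, \emph{the constants $C$ and $c$ depend only on the body, on $\lambda$, on $T$ and on $u^E$}. The relative velocity
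\[
V:=u^E-u^E_\cS
\]
is divergence free, tangent to $\Sigma$, and satisfies $|V|\leq C\jx$. Its flow carries the vorticity, so the support of $\curl u^E(t)$ stays in a fixed ball.

\subsection{A space of test functions}

We set $\|\zeta\|_Y:=\|\jx^3\zeta\|_{C^{0,\lambda}(\overline{\cF})}$, and we let $X$ be the Banach space of the $\phi\in\cH$ such that
\[
\|\phi\|_X:=\|\phi\|_\cH+\|\curl\phi\|_Y<\infty .
\]
The scalar product of $\cH$ embeds $\cH$ in the dual space $X'$. Since $v_i\in X$, \eqref{added} gives
\begin{equation}
\label{qX}
|q_f|\leq C\|f\|_{X'}\leq C\|f\|_\cH\qquad\text{for } f\in\cH.
\end{equation}

\begin{Lemma}
\label{spaceX}
\begin{enumerate}
\item For $\phi\in X$ we have $\|\phi\|_{C^{1,\lambda}(\overline{\cF})}+\|\phi\|_\cV\leq C\|\phi\|_X$.
\item A bounded sequence of $X$ which converges in $\cH$ also converges in $C^1_{loc}(\overline{\cF})$ and in $\cV$.
\item $\|u^E(t)\|_X+\|\nabla u^E(t)\|_Y\leq C$ on $[0,T]$.
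\end{enumerate}
\end{Lemma}

\begin{proof}
Away from $\Sigma$, the H\"older bound follows from the interior Schauder estimate for $\Delta\phi=-\curl\curl\phi$. Near $\Sigma$ we apply the following classical fact, see \cite{BvW} and \cite[Chapter 7]{CDK}. In a smooth bounded domain, a square integrable field with divergence and curl in $C^{0,\lambda}$ and normal trace in $C^{1,\lambda}$ belongs to $C^{1,\lambda}$, and its norm is controlled by the norms of these data and by its $L^2$ norm. We take for domain the intersection of $\cF$ with a large ball. On $\Sigma$ the normal trace is $\phi_\cS\cdot n$, and on the sphere it is controlled by the interior estimate.

Let $\chi$ be smooth, equal to $0$ near $\cS_0$ and to $1$ outside a ball, and let $\mu_L:=\chi\min(\jx,L)$. The gradient of $\mu_L$ is bounded uniformly in $L$. We apply the identity $\int|\nabla f|^2=\int|\curl f|^2+\int|\div f|^2$ on $\R^3$ to $f=\mu_L\phi$, and let $L\to\infty$. We get
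\begin{equation}
\label{weight}
\|\chi\jx\nabla\phi\|\leq C\big(\|\jx\curl\phi\|+\|\phi\|\big).
\end{equation}
As $\jx^{-2}\in L^2(\R^3)$, the first statement follows. In the second one, the local convergence comes from Ascoli's theorem. The convergence in $\cV$ then follows from \eqref{weight} and dominated convergence.

Outside a fixed ball, $u^E(t)$ is harmonic and bounded in $L^2$. Its expansion in spherical harmonics thus starts at the order $|x|^{-2}$ at the earliest, and $|\nabla^ju^E|\leq C_j|x|^{-2-j}$ for large $|x|$. With Theorem \ref{euler}, this proves the third statement.
\end{proof}

\subsection{The adjoint linearized system}

For $\phi\in X$ we define $A(t)\phi\in\cH$ by
\[
(f,A\phi)_\cH=b(u^E,f,\phi)+b(f,u^E,\phi)\qquad\text{for all }f\in\cH .
\]
This expression is bilinear in $(u^E,\phi)$, and by H\"older's inequality
\begin{equation}
\label{Abound}
\|A\phi\|_\cH\leq C\min\big(\|u^E\|_\cH\|\phi\|_X,\ \|u^E\|_X\|\phi\|_\cV\big).
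\end{equation}
From \eqref{skew} and \eqref{weakE} we get the useful identity
\begin{equation}
\label{self}
\partial_tu^E+Au^E=0 .
\end{equation}
The point of the next result is that the adjoint equation can be solved at the level of regularity of $u^E$ itself.

\begin{Proposition}
\label{adjoint}
For $t\in[0,T]$ and $g\in X$ there is a unique $\phi=\phi^{t,g}\in C^1([0,t];\cH)$, bounded with values in $X$, such that
\[
\partial_s\phi+A(s)\phi=0\quad\text{on }[0,t],\qquad\phi(t)=g .
\]
It satisfies $\|\phi(s)\|_X\leq C\|g\|_X$ and $\|\phi(s)\|_\cH\leq C\|g\|_\cH$.
\end{Proposition}

\begin{proof}
By \eqref{skew} and \eqref{bbound}, $|(\phi,A\phi)_\cH|=|b(\phi,\phi,u^E)|\leq C\|\phi\|_\cH^2$. This gives uniqueness and the bound in $\cH$. We prove existence in three steps.

\medskip
\textbf{Splitting.} For $f\in\cH_0$, $(f,A\phi)_\cH$ is the scalar product in $L^2(\cF)$ of $f$ with
\[
V\cdot\nabla\phi+r^E\wedge\phi+\sum_ju^E_j\nabla\phi_j
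=\curl\phi\wedge V+2\sum_ju^E_j\nabla\phi_j-\nabla(u^E_\cS\cdot\phi).
\]
Each term on the right is in $L^2(\cF)$. Therefore
\begin{equation}
\label{split}
A\phi=\PP(\curl\phi\wedge V)+K\phi,\qquad K\phi:=2\,\PP\sum_ju^E_j\nabla\phi_j+(\Id-\PP)A\phi .
\end{equation}
Potential fields are curl free, so $\curl K\phi=2\sum_j\nabla u^E_j\wedge\nabla\phi_j$. Lemma \ref{spaceX} and \eqref{Abound} then give
\begin{equation}
\label{Kbound}
\|K\phi\|_X\leq C\|\phi\|_X .
\end{equation}
Let $\mathcal X$ be the Banach space of the functions of $C([0,t];\cH)$ which are bounded in $X$, with the norm $\sup_s\|\phi(s)\|_X$. By Lemma \ref{spaceX} its elements are continuous in $\cV$ and in $C^1_{loc}(\overline{\cF})$, and it contains $u^E$. Thus $K$ maps $\mathcal X$ into itself, by \eqref{Abound} and \eqref{Kbound}.

\medskip
\textbf{Transport.} Given $f\in\mathcal X$, we construct a solution of
\begin{equation}
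\label{transport}
\partial_s\phi+\PP(\curl\phi\wedge V)+f=0,\qquad\phi(t)=g.
\end{equation}
Let $\eta_{\tau,s}$ be the flow of $V$ from time $s$ to time $\tau$. These maps are volume preserving diffeomorphisms of $\overline{\cF}$. Their Jacobian matrices and the inverses of these matrices are bounded in $C^{0,\lambda}$, and $\langle\eta_{\tau,s}(x)\rangle$ is comparable to $\jx$. The operators $\eta_{\tau,s}^*\zeta:=(\nabla\eta_{\tau,s})^{-1}\,\zeta\circ\eta_{\tau,s}$ are therefore uniformly bounded for the norm of $Y$. We set
\[
\zeta(s):=\eta_{t,s}^*\curl g+\int_s^t\eta_{\tau,s}^*\curl f(\tau)\,d\tau ,
\]
where the integral is taken pointwise in $x$. This is Cauchy's formula: $\zeta$ is continuous in $(s,x)$, divergence free, and solves $\partial_s\zeta+\curl(\zeta\wedge V)+\curl f=0$ in $\cF$ in the sense of distributions. As $|\zeta\wedge V|$ is bounded by a multiple of $\jx^{-2}$, the function
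\[
\phi(s):=g+\int_s^t\big(\PP(\zeta\wedge V)+f\big)\,d\tau
\]
belongs to $C^1([0,t];\cH)$. Taking the curl we find $\curl\phi=\zeta$. Hence $\phi$ solves \eqref{transport}, depends linearly on $(g,f)$, and satisfies
\begin{equation}
\label{volterra}
\|\phi(s)\|_X\leq C\|g\|_X+C\int_s^t\|f(\tau)\|_X\,d\tau .
\end{equation}

\medskip
\textbf{Iteration.} Let $\phi_0:=0$, and let $\phi_{j+1}$ be the above solution for $f=K\phi_j$. By \eqref{Kbound} and \eqref{volterra},
\[
\|(\phi_{j+1}-\phi_j)(s)\|_X\leq C^{j+1}\frac{(t-s)^j}{j!}\|g\|_X .
\]
The sequence converges in $\mathcal X$, and by \eqref{transport} in $C^1([0,t];\cH)$. In view of \eqref{split}, its limit is the desired solution.
\end{proof}

\subsection{The corrector}

We define $u^1(t)\in X'$ by
\begin{equation}
\label{u1}
\langle u^1(t),g\rangle:=2\int_0^ta\big(u^E(s),\phi^{t,g}(s)\big)\,ds .
\end{equation}
This is the solution by transposition of the inviscid system linearized at $u^E$, with zero initial value and with the source $2a(u^E,\cdot)$.

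Since $\curl v_i=0$, the field $g_i(t):=A(t)v_i=K(t)v_i$ is bounded in $X$ and continuous in $\cH$. We may then define the solid corrector $q^1=(\ell^1,r^1)$ by
\begin{equation}
\label{q1}
\cM(q^1)'=\big(2a(u^E,v_i)+\langle u^1,Av_i\rangle\big)_i,\qquad q^1(0)=0 .
\end{equation}
The right hand side is continuous in time. Indeed, for $s\leq t'\leq t$, Proposition \ref{adjoint} gives
\[
\|\phi^{t,g_i(t)}(s)-\phi^{t',g_i(t')}(s)\|_\cH\leq C\big(t-t'+\|g_i(t)-g_i(t')\|_\cH\big),
\]
and Lemma \ref{spaceX} turns this into continuity in $\cV$.

The correctors do not depend on $\nu$ nor on the Leray solution, and they are affine functions of $\alpha$. They satisfy
\begin{equation}
\label{corrbound}
\|u^1(t)\|_{X'}\leq C(1+\alpha)t,\qquad\|q^1\|_{C^1([0,T])}\leq C(1+\alpha).
\end{equation}

\section{Inviscid limit}
\label{IL}

Our estimates involve the quantities
\begin{gather*}
\eps:=(1+\alpha)\nu,\qquad\kappa:=\nu^{1+\lambda}+(1+\alpha)^2\nu^{3/2},\qquad\delta:=\min(\eps,\kappa),\\
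\gamma_0:=\|u_0-u_0^E\|_{X'}+\|u_0-u_0^E\|_\cH^2 .
\end{gather*}

\begin{Theorem}
\label{main}
Let $u^E$ be as in Theorem \ref{euler}. There are constants $C,c>0$ such that, for all $\nu\in(0,1]$, all $\alpha\geq0$ and every Leray solution $u$ on $[0,T]$, we have the following.
\begin{enumerate}
\item The error satisfies
\begin{equation}
\label{rate}
\|q-q^E\|_{H^1(0,T)}+\sup_{[0,T]}\|u-u^E\|_{X'}\leq C(\eps+\gamma_0).
\end{equation}
If $u_0=u_0^E$, then for all $t\in[0,T]$,
\begin{equation}
\label{ratet}
|q(t)-q^E(t)|+\|u(t)-u^E(t)\|_{X'}\leq C\eps t .
\end{equation}
\item With the correctors \eqref{u1} and \eqref{q1},
\begin{equation}
\label{expansion}
\|q-q^E-\nu q^1\|_{H^1(0,T)}+\sup_{[0,T]}\|u-u^E-\nu u^1\|_{X'}\leq C(\delta+\gamma_0).
\end{equation}
\item If $u_0=u_0^E$, then $q$ is Lipschitz on $[0,T]$ and
\begin{equation}
\label{uniform}
\|q-q^E-\nu q^1\|_{W^{1,\infty}(0,T)}\leq C(1+\alpha)\kappa .
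\end{equation}
\item Assume that $u_0=u_0^E$, that this field is not identically zero in $\cF$, and that $u_0^E-(u^E_0)_\cS$ is not identically zero on $\Sigma$. Then, for all $t\in[0,T]$,
\begin{equation}
\label{lower}
\sup_{[0,t]}\|u-u^E\|_{X'}\geq c\min\big(\eps t,\sqrt{\nu t}\,\big).
\end{equation}
If $u_0^E$ is potential, the assumption on $\Sigma$ follows from the one in $\cF$, and moreover
\begin{equation}
\label{lowerq}
\sup_{[0,t]}|q-q^E|\geq c\min\big(\eps t,\sqrt{\nu t}\,\big).
\end{equation}
\end{enumerate}
\end{Theorem}

We compare this statement with \cite[Theorem 5]{PS}.

If $u_0\to u_0^E$ in $\cH$ and $\alpha\nu\to0$, the right hand side of \eqref{rate} tends to $0$ with $\nu$. The first part thus gives a rate for the convergence in $H^1(0,T)$ in the whole range considered in \cite{PS}. For the solid velocities, and for the fluid in a weak norm, it replaces $(1+\alpha)\nu^{3/4}$ by $(1+\alpha)\nu$.

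Let now $u_0=u_0^E$. Since $\kappa/\eps\leq\nu^\lambda+(1+\alpha)\sqrt\nu$, the remainder in \eqref{expansion} is $o(\eps)$ when $\alpha^2\nu\to0$, that is, when the slip length is large compared with $\sqrt\nu$. In the same regime $(1+\alpha)\kappa\to0$, so that $q\to q^E$ in $W^{1,\infty}(0,T)$. If $\alpha^4\nu\to0$, the remainder in \eqref{uniform} is $o(\eps)$ as well.

\medskip

The last part shows that \eqref{ratet} is sharp as long as $(1+\alpha)^2\nu t$ is bounded, and that \eqref{rate} is sharp when $\alpha^2\nu$ is bounded. In particular, for a potential flow as in that part,
\[
c(1+\alpha)\nu\leq\sup_{0<t\leq T}\frac{|q(t)-q^E(t)|}{t}\leq C(1+\alpha)\nu
\qquad\text{for all }\alpha\geq0,\ \nu\in(0,1].
\]
The condition $\alpha\nu\to0$ is therefore necessary and sufficient for the mean acceleration over $[0,t]$ to converge uniformly in $t$. It is necessary for convergence in $W^{1,\infty}(0,T)$.

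Two questions are not settled here. When $\alpha^2\nu\to\infty$, the error at a \emph{fixed} time is only placed between $\sqrt\nu$ and $\alpha\nu$. We also do not decide whether $u\to u^E$ in the energy space when $\alpha\nu\not\to0$. For potential flows and $u_0=u_0^E$, \eqref{work} and \eqref{potential} below give $\|u-u^E\|_\cH^2\leq C|q-q^E|$, so that the uniform convergence of $q$ alone is equivalent to this open problem.

\medskip

For a ball the corrector is explicit.

\begin{Corollary}
\label{levich}
Let $\cS_0$ be a homogeneous ball of radius $R$, let $u_0$ be the potential field with $q_{u_0}=(\ell_0,0)$, and let $T>0$. Every Leray solution satisfies
\[
\Big(m+\frac{2\pi}3R^3\Big)\ell'=-12\pi\nu R\,(1+\alpha R)\,\ell_0+\mathcal R ,
\]
where $\|\mathcal R\|_{L^2(0,T)}\leq C(1+\alpha)^2\nu^{3/2}$ and $\|\mathcal R\|_{L^\infty(0,T)}\leq C(1+\alpha)^3\nu^{3/2}$.
\end{Corollary}

The order $\nu^{3/2}$ is also that of the next term in Moore's formal expansion \cite{Moore} of the steady drag on a bubble.

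\section{Proof of Theorem \ref{main}}
\label{proof}

We set $w:=u-u^E$ and $w_0:=u_0-u_0^E$. Subtracting \eqref{weakE} from \eqref{weakNS} gives, for any $\phi\in C^1([0,t];\cH)$ which is bounded in $X$,
\begin{equation}
\label{weakw}
(w,\phi)_\cH(t)-(w_0,\phi(0))_\cH=\int_0^t\big[(w,\partial_s\phi+A\phi)_\cH+2\nu a(u,\phi)+b(w,w,\phi)\big]ds .
\end{equation}
Such a $\phi$ is admissible by Lemma \ref{spaceX}.

\subsection{Two basic estimates}

For $f\in\uV$ and $\phi\in X$ we have
\begin{equation}
\label{green}
\int_{\cF}D(f):D(\phi)=\frac12\int_{\cF}\curl f\cdot\curl\phi+\int_\Sigma(f\cdot\nabla\phi)\cdot n .
\end{equation}
Indeed $D(f):D(\phi)-\frac12\curl f\cdot\curl\phi=\sum_j\nabla f_j\cdot\partial_j\phi$, and each field $\partial_j\phi$ is divergence free, square integrable and continuous up to $\Sigma$.

Let $\|f\|_\nu^2:=\|f\|_\cH^2-\nu a(f,f)$. By \eqref{korn},
\begin{equation}
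\label{nunorm}
\|f\|_{\uV}\leq C\nu^{-1/2}\|f\|_\nu,\qquad\|f\|_\Sigma+\|f_\cS\|_\Sigma\leq C\nu^{-1/4}\|f\|_\nu .
\end{equation}

\begin{Lemma}
\label{viscous}
For $f\in\uV$ and $\phi\in X$, we have $\nu|a(f,\phi)|\leq C\sqrt\delta\,\|f\|_\nu\|\phi\|_X$.
\end{Lemma}

\begin{proof}
We may assume that $\|\phi\|_X=1$. The symmetric form $-a$ is nonnegative and $\nu|a(\phi,\phi)|\leq C\eps$. The Cauchy--Schwarz inequality thus gives the bound $C\sqrt\eps\,\|f\|_\nu$.

To get the bound $C\sqrt\kappa\,\|f\|_\nu$, we extend $\zeta:=\curl\phi$ to a H\"older field on $\R^3$, and we let $\zeta_h$ be its mollification at the scale $h:=\sqrt\nu$. Then
\[
|\zeta_h|\leq C\jx^{-3},\qquad|\zeta-\zeta_h|\leq Ch^\lambda\jx^{-3},\qquad|\nabla\zeta_h|\leq Ch^{\lambda-1}\jx^{-3}.
\]
In \eqref{green} we write $\zeta=(\zeta-\zeta_h)+\zeta_h$ and integrate by parts in the term containing $\zeta_h$. Adding the friction term, we obtain
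\[
\nu|a(f,\phi)|\leq C\nu\big(h^\lambda\|\nabla f\|+h^{\lambda-1}\|f\|\big)+C\eps\big(\|f\|_\Sigma+\|f_\cS\|_\Sigma\big).
\]
By \eqref{nunorm} this is at most $C\big(\nu^{(1+\lambda)/2}+(1+\alpha)\nu^{3/4}\big)\|f\|_\nu$.
\end{proof}

\begin{Lemma}
\label{relative}
For all $t\in[0,T]$,
\[
\|w(t)\|_\cH^2+\int_0^t\|w\|_\nu^2\,ds\leq C\big(\|w_0\|_\cH^2+\delta t\big).
\]
\end{Lemma}

\begin{proof}
We write $\|w\|_\cH^2=\|u\|_\cH^2-\|u^E\|_\cH^2-2(w,u^E)_\cH$. We use \eqref{energy}, the conservation of $\|u^E\|_\cH$, and \eqref{weakw} with $\phi=u^E$, taking \eqref{self} into account. This gives the relative energy inequality of \cite[Section 6.2]{PS}:
\[
\|w(t)\|_\cH^2-4\nu\int_0^ta(w,w)\,ds\leq\|w_0\|_\cH^2+\int_0^t\big[4\nu a(w,u^E)-2b(w,w,u^E)\big]ds .
\]
By Lemma \ref{viscous} and \eqref{bbound}, the last integrand is at most $\|w\|_\nu^2+C\delta+C\|w\|_\cH^2$. We conclude by Gronwall's lemma.
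\end{proof}

For $\lambda\geq1/2$ this lemma contains the rate $(1+\alpha)\nu^{3/4}$ of \cite{PS}, whose proof there uses that $\Delta u^E\in L^2(\cF)$.

\subsection{Proof of the first two parts}

Let $g\in X$ and take $\phi=\phi^{t,g}$ in \eqref{weakw}. By the definition \eqref{u1},
\[
\langle w(t)-\nu u^1(t),g\rangle=(w_0,\phi(0))_\cH+\int_0^t\big[2\nu a(w,\phi)+b(w,w,\phi)\big]ds .
\]
By Proposition \ref{adjoint}, Lemma \ref{viscous} and \eqref{bbound}, the integrand is bounded by $C(\delta+\|w\|_\nu^2)\|g\|_X$. Lemma \ref{relative} then gives
\begin{equation}
\label{dual}
\|w(t)-\nu u^1(t)\|_{X'}\leq C(\gamma_0+\delta t).
\end{equation}

Next let $\rho:=q-q^E-\nu q^1$. From \eqref{newton}, \eqref{weakE}, \eqref{added} and \eqref{q1} we get
\begin{equation}
\label{rho}
\cM\rho'=\big(2\nu a(w,v_i)+\langle w-\nu u^1,Av_i\rangle+b(w,w,v_i)\big)_i .
\end{equation}
Recall that $Av_i$ is bounded in $X$. By \eqref{dual}, \eqref{bbound} and Lemma \ref{relative}, for almost every $t$,
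\begin{equation}
\label{rhobound}
|\rho'|\leq C\sum_i\nu|a(w,v_i)|+C(\gamma_0+\delta).
\end{equation}
By Lemmas \ref{viscous} and \ref{relative}, the norm of the sum in $L^2(0,T)$ is at most $C\sqrt\delta\sqrt{\gamma_0+\delta}$. Moreover $|\rho(0)|\leq C\gamma_0$ by \eqref{qX}. This proves \eqref{expansion}.

Since $\delta\leq\eps$, the estimate \eqref{rate} follows from \eqref{expansion} and \eqref{corrbound}. Likewise \eqref{ratet} follows from \eqref{dual}, \eqref{corrbound} and \eqref{qX}.

\subsection{Proof of the third part}
\label{third}

In view of \eqref{rhobound}, we need a bound on $a(w,v_i)$ which is uniform in time. By \eqref{green},
\begin{equation}
\label{avi}
a(w,v_i)=-\alpha\int_\Sigma(w-w_\cS)\cdot\big(v_i-(v_i)_\cS\big)-\int_\Sigma(w\cdot\nabla v_i)\cdot n .
\end{equation}
The energy only controls $\|w\|_\Sigma$ in $L^4(0,T)$. However, \eqref{avi} involves only averages of the trace of $w$ against smooth fields, and these behave better.

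Let $d$ be the distance to $\Sigma$, and let $d_0>0$ be so small that normal coordinates are smooth on $\Gamma:=\{x\in\overline{\cF} : d(x)\leq d_0\}$. We set $N:=\nabla d$ and $\Sigma_y:=\{x\in\Gamma : d(x)=y\}$. The trace operators $H^1(\Gamma)\to H^{1/2}(\Sigma_y)$ are bounded uniformly in $y\in[0,d_0]$.

The next lemma replaces Hardy's inequality for fields which slip on the boundary. Incompressibility is used for a similar purpose, in two dimensions, in \cite[Section 3]{MP}.

\begin{Lemma}
\label{flux}
Let $z\in H^1(\Gamma)$ be divergence free and tangent to $\Sigma$, and let $f\in H^1(\Gamma)$ be a scalar function. Then, for $0<y<d_0$,
\[
\Big|\int_{\Sigma_y}(z\cdot N)f\Big|\leq Cy\,\|z\|_{H^1(\Gamma)}\|f\|_{H^1(\Gamma)} .
\]
\end{Lemma}

\begin{proof}
By density we may assume that $f$ is smooth. Let $\tilde f$ be the function which is constant along the normals and equal to $f$ on $\Sigma_y$. The divergence theorem gives
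\[
\int_{\Sigma_y}(z\cdot N)f=\int_0^y\Big(\int_{\Sigma_{y'}}z\cdot\nabla\tilde f\Big)dy' .
\]
On $\Sigma_{y'}$ the gradient of $\tilde f$ is its tangential gradient. Hence
\[
\|\nabla\tilde f\|_{H^{-1/2}(\Sigma_{y'})}\leq C\|\tilde f\|_{H^{1/2}(\Sigma_{y'})}\leq C\|f\|_{H^{1/2}(\Sigma_y)}\leq C\|f\|_{H^1(\Gamma)} .
\]
As $\|z\|_{H^{1/2}(\Sigma_{y'})}\leq C\|z\|_{H^1(\Gamma)}$, the result follows.
\end{proof}

\begin{Lemma}
\label{trace}
Let $g$ be a smooth vector field on $\Sigma$, and let
\[
\mathcal E:=\sup_{[0,T]}\|w\|_\cH^2+\nu\int_0^T\|w\|_{\uV}^2\,ds .
\]
Then, for almost every $t\in(0,T)$, with $C$ depending also on $g$,
\[
\Big|\int_\Sigma w(t)\cdot g\Big|\leq C\Big[\frac{\|w_0\|_\cH}{(\nu t)^{1/4}}+(1+\alpha)\sqrt\nu\,\Big(1+\frac{\sqrt{\mathcal E}}{\nu^{1/4}}\Big)+\frac{\sqrt{\mathcal E}}{\nu^{1/4}}+\frac{\mathcal E}\nu\Big].
\]
\end{Lemma}

\begin{proof}
As $w\cdot n=w_\cS\cdot n$, the normal part of $g$ contributes at most $C\sqrt{\mathcal E}$. We may therefore assume that $g$ is tangent to $\Sigma$.

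\medskip
\textbf{The test function.} Like Kato's corrector \cite{Kato}, it is the curl of a field vanishing on $\Sigma$, but its profile is a heat kernel. We extend $g$ to $\Gamma$ as a field constant along the normals. Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ near $d_0$. We set $G:=\chi(d)g$ and $B:=G\wedge N$, so that $N\wedge B=G$ and $N\wedge G=-B$. For $0<\tau\leq T+1$ let
\[
h:=\sqrt{\nu\tau},\qquad k(\tau,y):=\frac1{\sqrt\pi\,h}e^{-y^2/(4h^2)},\qquad\theta(\tau,y):=\int_0^yk(\tau,y')\,dy' .
\]
Writing $k':=\partial_yk$, we have $\partial_\tau\theta=\nu k'$, $k'(\tau,0)=0$ and $\int_0^\infty k\,dy=1$. Evaluating these functions at $y=d(x)$, we define
\[
\psi(\tau):=\curl(\theta B)=kG+\theta\curl B\quad\text{in }\Gamma,
\]
and $\psi(\tau):=0$ elsewhere. On $\Sigma$ we have $\psi=k(\tau,0)g$, which is tangent. Thus $\psi(\tau)\in\cH_0\cap X$, and it depends smoothly on $\tau$. In $\Gamma$,
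\begin{equation}
\label{psi}
|\psi|+\sum_j|\partial_j\psi-k'N_jG|+|\curl\psi+k'B|\leq C(1+k).
\end{equation}
We will use the elementary bounds
\begin{equation}
\label{kernel}
\begin{gathered}
\big\|1+k+d|k'|\big\|_{L^2(\Gamma)}\leq Ch^{-1/2},\qquad
1+k(\tau,0)+\|k'\|_{L^1(\Gamma)}\leq Ch^{-1},\\
\int_0^{d_0}(1+k+y|k'|)\,dy\leq C .
\end{gathered}
\end{equation}

For $0<\tau_0\leq1$, the identity \eqref{weakw} with $\phi(s)=\psi(t-s+\tau_0)$ reads
\begin{equation}
\label{heat}
(w(t),\psi(\tau_0))_\cH=(w_0,\psi(t+\tau_0))_\cH+\int_0^t(I_1+I_2+I_3+I_4)\,ds ,
\end{equation}
where $\psi$ is evaluated at $\tau=t-s+\tau_0$ in
\begin{align*}
I_1&:=-(w,\partial_\tau\psi)_\cH-2\nu\int_{\cF}D(w):D(\psi),\\
I_2&:=-2\nu\int_{\cF}D(u^E):D(\psi)-2\alpha\nu\int_\Sigma(u-u_\cS)\cdot\psi,\\
I_3&:=b(u^E,w,\psi)-b(w,\psi,u^E),\qquad I_4:=b(w,w,\psi).
\end{align*}

\medskip
\textbf{The linear terms.} We have $\partial_\tau\psi=\nu\curl(k'B)$, and $k'B$ vanishes on $\Sigma$. An integration by parts and \eqref{green} give
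\[
I_1=-\nu\int_{\cF}\curl w\cdot(k'B+\curl\psi)-2\nu\int_\Sigma(w\cdot\nabla\psi)\cdot n .
\]
Using \eqref{psi}, \eqref{kernel} and $k'(\tau,0)=0$, we get
\[
|I_1|\leq C\nu\big(h^{-1/2}\|\nabla w\|+h^{-1}\|w\|_\Sigma\big).
\]
Since $u^E$ is bounded in $C^1$, the same estimates give
\[
|I_2|\leq C\eps h^{-1}\big(1+\|w-w_\cS\|_\Sigma\big).
\]
The field $V$ is Lipschitz and tangent to $\Sigma$, so $|V\cdot N|\leq Cd$ in $\Gamma$. Hence $|V\cdot\nabla\psi|\leq C(1+k+d|k'|)$. This controls the first term of $I_3$, and \eqref{bbound} controls the second one:
\[
|I_3|\leq Ch^{-1/2}\|w\|_\cH .
\]

\medskip
\textbf{The quadratic term.} The field $z:=w-w_\cS$ is divergence free and tangent to $\Sigma$, and $\|z\|_{H^1(\Gamma)}\leq C\|w\|_{\uV}$. By \eqref{psi},
\[
|I_4|\leq\int_0^{d_0}|k'|\,\Big|\int_{\Sigma_y}(z\cdot N)(G\cdot w)\Big|\,dy
+C\int_0^{d_0}(1+k)\Big(\int_{\Sigma_y}(|z|+|r_w|)|w|\Big)dy .
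\]
We apply Lemma \ref{flux} to the first integral and the trace inequality to the second one. With \eqref{kernel} we obtain a bound which is independent of $h$:
\[
|I_4|\leq C\|w\|_{\uV}^2 .
\]

\medskip
\textbf{Conclusion.} Using \eqref{korn} and $h\geq\sqrt{\nu(t-s)}$, we have shown that
\[
\sum_{j=1}^4|I_j|\leq\frac{C(1+\alpha)\sqrt\nu}{(t-s)^{1/2}}\Big(1+\|w\|_\cH^{1/2}\|w\|_{\uV}^{1/2}\Big)
+C\,\frac{\nu\|w\|_{\uV}+\|w\|_\cH}{\nu^{1/4}(t-s)^{1/4}}+C\|w\|_{\uV}^2 .
\]
The function $(t-s)^{-1/2}$ is bounded in $L^{4/3}(0,t)$, and the norm of $\|w\|_\cH^{1/2}\|w\|_{\uV}^{1/2}$ in $L^4(0,T)$ is at most $\nu^{-1/4}\sqrt{\mathcal E}$. The function $(t-s)^{-1/4}$ is bounded in $L^2(0,t)$. Finally $\|\psi(t+\tau_0)\|_\cH\leq C(\nu t)^{-1/4}$. So the right hand side of \eqref{heat} obeys the bound in the statement, uniformly in $\tau_0$.

For almost every $t$ we have $w(t)\in\uV$, and then $y\mapsto\int_{\Sigma_y}w(t)\cdot G$ is continuous. As $\tau_0\to0$, the left hand side of \eqref{heat} thus tends to
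\[
\int_\Sigma w(t)\cdot g+\int_\Gamma w(t)\cdot\curl B .
\]
The last integral is bounded by $C\sqrt{\mathcal E}$, and the lemma follows.
\end{proof}

Assume now that $w_0=0$. By Lemma \ref{relative} and \eqref{nunorm}, $\mathcal E\leq C\kappa$. Since $\sqrt\kappa\geq(1+\alpha)\nu^{3/4}$, every term in the bound of Lemma \ref{trace} is at most $C\kappa/\nu$. The same holds for $|q_w|\leq C\sqrt\kappa$. By \eqref{avi} we get, for almost every $t$,
\[
\nu|a(w,v_i)|\leq C(1+\alpha)\kappa .
\]
Together with \eqref{rhobound} and $\rho(0)=0$, this proves \eqref{uniform}.

\begin{proof}[Proof of Proposition \ref{bounded}]
We apply Lemma \ref{trace} and \eqref{avi} with the inviscid solution $u^E=0$, for which $w=u$. They show that $t^{1/4}a(u,v_i)$ is in $L^\infty(0,T)$. The terms $b(u,u,v_i)$ are bounded by \eqref{bbound}, and we conclude with \eqref{newton}.
\end{proof}

\subsection{Proof of the last part}

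Let $w_0=0$. We expand $\|u\|_\cH^2=\|u^E+w\|_\cH^2$ in \eqref{energy} and use the conservation of $\|u^E\|_\cH$. This gives
\begin{equation}
\label{work}
\|w(t)\|_\cH^2+4\nu\int_0^t\|D(u)\|^2ds+4\alpha\nu\int_0^t\|u-u_\cS\|_\Sigma^2\,ds\leq-2(w,u^E)_\cH(t).
\end{equation}
We claim that
\begin{equation}
\label{claim}
\Lambda(t):=\sup_{[0,t]}|(w,u^E)_\cH|\geq c\min\big(\eps t,\sqrt{\nu t}\,\big).
\end{equation}
Since $u^E$ is bounded in $X$, this implies \eqref{lower}.

A nonzero square integrable field on $\cF$ is not rigid, so $D(u_0^E)\neq0$. By continuity in time, there are $t_0\in(0,T]$ and a symmetric matrix field $S\in C_c^\infty(\cF)$ such that, on $[0,t_0]$,
\[
\int_{\cF}D(u^E):S\geq1\qquad\text{and}\qquad\|u^E-u^E_\cS\|_\Sigma^2\geq c .
\]
As $\Lambda$ is nondecreasing, it suffices to prove \eqref{claim} for $t\leq t_0$.

The first inequality gives $1\leq\int D(u):S+\int w\cdot\div S$, and hence $1\leq C(\|D(u)\|^2+\|w\|^2)$. Integrating in time and using \eqref{work}, we find
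\begin{equation}
\label{low1}
\nu t\leq C\Lambda(t).
\end{equation}
This settles the case $\alpha=0$. By \eqref{korn}, \eqref{work} and \eqref{low1}, we also have
\[
\int_0^t\|w\|_{\uV}^2\,ds\leq C\int_0^t\big(\|w\|_\cH^2+\|D(u)\|^2+1\big)ds\leq C\frac{\Lambda(t)}\nu .
\]
For $\alpha>0$, the second inequality, \eqref{korn} and \eqref{work} then give
\[
ct\leq2\int_0^t\|u-u_\cS\|_\Sigma^2\,ds+C\int_0^t\|w\|_\cH\|w\|_{\uV}\,ds
\leq C\Lambda(t)\Big(\frac1{\alpha\nu}+\sqrt{\frac t\nu}\,\Big).
\]
Thus $\Lambda(t)\geq c\min(\alpha\nu t,\sqrt{\nu t})$. With \eqref{low1}, this proves \eqref{claim}.

\medskip

Suppose finally that $u_0^E$ is potential. Then $\curl u^E=0$ at all times. By \eqref{self} and \eqref{split}, $\partial_t\PP u^E=-\PP\nabla|u^E|^2=0$, so $u^E(t)$ remains potential. It follows from \eqref{added} that
\begin{equation}
\label{potential}
(w,u^E)_\cH=q^E\cdot\cM(q-q^E),
\end{equation}
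and \eqref{lowerq} follows from \eqref{claim}.

It remains to check the assumption on $\Sigma$ in this case. If it fails, then $u_0^E\in H^1(\R^3)$, and its curl in $\R^3$ is $2r^E(0)\mathbf 1_{\cS_0}$. A curl is divergence free, so $r^E(0)\cdot n=0$ on all of $\Sigma$, which forces $r^E(0)=0$. Then $u_0^E$ is harmonic and square integrable in $\R^3$, hence zero, which is excluded. This ends the proof of Theorem \ref{main}.

\subsection{The case of a ball}

We now prove Corollary \ref{levich}, with $\ell_0\neq0$ since otherwise $u=0$. The inviscid solution is the classical stationary flow
\[
u^E=u_0=\sum_{i=1}^3\ell_{0,i}v_i,\qquad u^E=-\frac{R^3}2\nabla\frac{\ell_0\cdot x}{|x|^3}\quad\text{in }\cF ,
\]
and $\cM$ is block diagonal, with blocks $(m+\frac{2\pi}3R^3)\Id$ and $\mathcal J_0$. We may take $\lambda=1/2$, so that $\kappa\leq2(1+\alpha)^2\nu^{3/2}$. By \eqref{expansion} and \eqref{uniform}, we only have to compute $\ell^1$.

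If $O$ is an orthogonal matrix fixing $\ell_0$, the map $f\mapsto Of(O^T\cdot)$ preserves $u^E$, the scalar product of $\cH$ and the forms $a$ and $b$. It acts on solid velocities by $(\ell,r)\mapsto(O\ell,(\det O)Or)$. By the uniqueness in Proposition \ref{adjoint}, $q^1$ is invariant under this action. Hence $r^1=0$, and $\ell^1$ is parallel to $\ell_0$.

By \eqref{self}, $Au^E=0$. Taking the scalar product of \eqref{q1} with $(\ell_0,0)$, we get
\[
\Big(m+\frac{2\pi}3R^3\Big)(\ell^1)'\cdot\ell_0=2a(u^E,u^E).
\]
Let $\vartheta$ be the angle between $x$ and $\ell_0$. In $\cF$ we have
\[
|u^E|^2=|\ell_0|^2\frac{R^6}{|x|^6}\Big(\cos^2\vartheta+\frac14\sin^2\vartheta\Big),\qquad2|D(u^E)|^2=\Delta|u^E|^2 ,
\]
and on $\Sigma$ we have $|u^E-\ell_0|=\frac32|\ell_0|\sin\vartheta$. Therefore
\[
2\int_{\cF}|D(u^E)|^2=\frac6R\int_\Sigma|u^E|^2=12\pi R|\ell_0|^2,\qquad\int_\Sigma|u^E-\ell_0|^2=6\pi R^2|\ell_0|^2 .
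\]
So $2a(u^E,u^E)=-12\pi R(1+\alpha R)|\ell_0|^2$, and Corollary \ref{levich} follows.

\end{document}
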